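\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ptl}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\en}{\mathbf{e}}

\begin{document}

\title[Scattering for the equivariant Einstein-wave map system]{A Short Proof of Small Data Scattering for the 2+1 Dimensional Equivariant Einstein-Wave Map System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson and Gudapati proved small data scattering for two partial linearizations of the $2+1$ equivariant Einstein-wave map system. We give one elementary proof for both, which also covers the fully coupled system and needs no smallness hypothesis on the metric. The main step is Green's identity on a characteristic triangle. It shows that the Morawetz norm of the nonlinear solution controls its weighted $L^2_TL^\infty_x$ norm.
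\end{abstract}
\maketitle

\section{Background and Introduction}

Consider a rotationally symmetric $2+1$ dimensional spacetime with metric
\[
e^{2Z(T,R)}(-dT^2+dR^2)+r^2(T,R)\,d\theta^2,\qquad T\in\RR,\quad R\ge0,
\]
normalized on the axis $\Gamma=\{R=0\}$ by
\begin{equation}\label{axis}
r=0,\qquad \ptl_Rr=1,\qquad Z=\ptl_RZ=0\qquad\text{on }\Gamma .
\end{equation}
The target is a surface of revolution $du^2+f^2(u)\,d\theta^2$, with $f$ smooth and odd and $f'(0)=1$. Thus $f(u)f'(u)=u+u^3\zeta(u)$ with $\zeta$ smooth. Put
\[
\xi=T+R,\quad \eta=T-R,\qquad \ptl_+=\ptl_T+\ptl_R=2\ptl_\xi,\quad \ptl_-=\ptl_T-\ptl_R=2\ptl_\eta .
\]
For an equivariant map $(u(T,R),\theta)$, Einstein's equations consist of two constraints and the two wave equations
\begin{subequations}\label{einstein}
\begin{align}
\ptl_+\ptl_-r&=e^{2Z}\frac{f^2(u)}{r},\label{eq:r}\\
\ptl_+\ptl_-Z&=-\frac12\Big(\ptl_+u\,\ptl_-u+e^{2Z}\frac{f^2(u)}{r^2}\Big).\label{eq:Z}
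\end{align}
\end{subequations}
As in the flat case \cite{STZ}, one writes $u=Rv$ and regards $v$ as a radial function on $\RR^{4+1}$, where $\square=-\ptl_T^2+\ptl_R^2+\frac3R\ptl_R$. With $\ell=\log(r/R)$ and a parameter $s$, consider the equation
\begin{equation}\label{eq:v}
\begin{split}
\square v=F:={}&s\,(\ptl_+v\,\ptl_-\ell+\ptl_-v\,\ptl_+\ell)\\
&+\Big(e^{2Z}-\frac rR\,\ptl_Rr\Big)\frac v{r^2}+e^{2Z}\frac{R^2}{r^2}\,v^3\zeta(Rv).
\end{split}
\end{equation}
For $s=\frac12$ this is the wave map equation, and we then call \eqref{einstein}--\eqref{eq:v} the \emph{fully coupled system}. Its global study was begun in \cite{diss}, and global regularity was proved by Andersson, Gudapati and Szeftel \cite{AGS}. Dodson and Gudapati \cite{DG} proved scattering for the following two modifications.

\subsection*{Problem I}
The first order terms are dropped: $v$ solves \eqref{eq:v} with $s=0$, coupled to \eqref{einstein}.

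\subsection*{Problem II}
The equation \eqref{eq:Z} is replaced by $Z\equiv0$, and $v$ solves \eqref{eq:v} with $s=\frac14$, coupled to \eqref{eq:r}.

\medskip
The nonlinearities take the form printed in \cite{DG} on substituting
\[
\ptl_Rr=\ptl_\xi r-\ptl_\eta r,\qquad \ptl_\xi\ell=\frac{\ptl_\xi r}{r}-\frac1{2R},\qquad \ptl_\eta\ell=\frac{\ptl_\eta r}{r}+\frac1{2R}.
\]
We never use the two constraints, so the result below holds whether or not they are imposed.

A solution is \emph{globally regular} if $v$ is smooth on $\RR^{4+1}$, the functions $r$ and $Z$ are smooth on $\{R\ge0\}$ and satisfy \eqref{axis}, and $r>0$ off $\Gamma$. We write $v[T]=(v(T),\ptl_Tv(T))$, and $\HH=\dot H^1(\RR^4)\times L^2(\RR^4)$ for the energy space.

\begin{theorem}[Scattering]\label{main}
There is $\epsilon>0$, depending only on $f$, with the following property. Let $(v,r,Z)$ be a globally regular solution of Problem I, Problem II or the fully coupled system, with $E:=\|v[0]\|_\HH^2\le\epsilon^2$. Then
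\begin{equation}\label{bounds}
\sup_T\|v[T]\|_\HH^2+\big\||x|^{-3/2}v\big\|^2_{L^2_{T,x}}+\big\||x|^{1/2}v\big\|_{L^2_TL^\infty_x}^2+\|v\|^2_{L^2_TL^8_x}\lesssim E,
\end{equation}
and there are finite energy solutions $v_{\pm\infty}$ of $\square v_{\pm\infty}=0$ such that
\[
\big\|v[T]-v_{\pm\infty}[T]\big\|_\HH\to0\qquad\text{as }T\to\pm\infty .
\]
\end{theorem}

This contains both scattering theorems of \cite{DG} (Theorems 1.4 and 1.9 there), as well as the $L^2_TL^8_x$ bound obtained there for Problem I. As in those theorems, the solution is assumed to be globally regular. Their further hypotheses, that $e^{2Z}-1$, $R/r-1$ and $Rv$ are uniformly small, are not needed. Scattering for the fully coupled system is the subject of a later paper of Gudapati \cite{G}, based on a nonlinear Morawetz estimate. The contribution of the present paper is the proof.

The difficulty is that $F$ contains a potential of size $E/R^2$, which is critical and depends on time. In \cite{DG}, Problem I is handled in a pair of function spaces built from Littlewood--Paley pieces. That argument uses the endpoint estimate of Keel and Tao \cite{KT} and weighted estimates derived from the fundamental solution on $\RR^{4+1}$. Problem II is treated separately.

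We replace all of this by one observation. If a radial function satisfies $|\square w|\lesssim|w|/R^2$, then
\begin{equation}\label{key}
R^{1/2}|w(T,R)|\lesssim\frac1R\int_{T-R}^{T+R}\big\||x|^{-3/2}w(t)\big\|_{L^2(\RR^4)}\,dt .
\end{equation}
This is Lemma \ref{triangle}. It requires no smallness, sign or regularity of the potential, so it applies to the nonlinear solution itself once an integrating factor has removed the first order terms. By the maximal theorem, the Morawetz norm then controls the norm of $|x|^{1/2}w$ in $L^2_TL^\infty_x$. This bounds every error term in the energy and Morawetz identities. Scattering follows from the same identities and an integration along outgoing rays.

Several ingredients come from earlier work. The maximal function was used for radial endpoint estimates by Klainerman and Machedon \cite{KM}, and for free waves on $\RR^{4+1}$ in \cite[Theorem 2.5]{DG}. For linear equations, Strichartz estimates have been deduced from estimates of Morawetz type \cite{Mor} by other means, for instance in \cite{BPST,HK}. Our proof of \eqref{key} is a variant of Riemann's classical method; we have not found the inequality itself in the literature. The decomposition \eqref{Zsplit} of $Z$ is a form of the representation formula in \cite[Section 2]{G}. The splitting of the energy into inward and outward parts, and the comparison with a free wave along characteristics, follow ideas of Shen \cite{Shen1,Shen2} for semilinear equations.

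\subsection*{Notation}
Constants implicit in $\lesssim$ and $\simeq$ depend only on $f$. We write $\ptl=(\ptl_T,\ptl_R)$, and use $(t,S)$ as a second copy of the variables $(T,R)$. Integrals over subsets of the half-plane are taken with respect to $dT\,dR$. The characteristic triangles based on the axis are
\[
\Delta(T,R)=\{(t,S):S\ge0,\ |t-T|+S\le R\},\qquad D_L=\Delta(0,L).
\]
If $(T,R)\in D_L$, then $\Delta(T,R)\subset D_L$.

We quote only textbook facts. The first two are Hardy's inequality and the Hardy--Littlewood maximal theorem \cite{Stein}: for $\gamma\ge0$,
\begin{align}
\int_0^\infty\Big(\frac1R\int_0^R\gamma\Big)^2dR&\le4\int_0^\infty\gamma^2,\label{hardy}\\
\int_\RR\sup_{R>0}\Big(\frac1R\int_{T-R}^{T+R}\gamma\Big)^2dT&\lesssim\int_\RR\gamma^2.\label{HL}
\end{align}
We also use the bound $\|w/|x|\|_{L^2}+\||x|w\|_{L^\infty}\lesssim\|w\|_{\dot H^1}$ for radial $w\in\dot H^1(\RR^4)$, and the unitarity of the free wave group $\mathcal S(T)$ on $\HH$.

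\section{Linear Estimates}

\subsection{A Pointwise Strichartz Estimate}

\begin{lemma}\label{triangle}
Let $\phi=S^{3/2}w$, with $w$ smooth on $\Delta(T,R)$. Suppose that $|\ptl_+\ptl_-\phi|\le K|\phi|/S^2$ there. Then
\[
|\phi(T,R)|\le\sqrt2\,(1+K)\int_{T-R}^{T+R}\Big(\int_0^{R-|t-T|}\frac{\phi^2(t,S)}{S^3}\,dS\Big)^{1/2}dt .
\]
\end{lemma}

\begin{proof}
We may take $T=0$. In the coordinates $\xi=t+S$, $\eta=t-S$ the triangle is $\{-R\le\eta\le\xi\le R\}$. Define
\[
\psi=1-\frac{(R-\xi)(R+\eta)}{(R+\xi)(R-\eta)}=\frac{4RS}{(R+S)^2-t^2}.
\]
Then $0\le\psi\le1$. Apart from the two corners on the axis, $\psi=0$ on the axis and $\psi=1$ on the null sides $\xi=R$ and $\eta=-R$. Moreover
\[
0\le\psi_\xi=\frac{2R\,(R+\eta)}{(R+\xi)^2(R-\eta)}\le\frac{\psi}{2S},\qquad
\psi_{\xi\eta}=\frac{4R^2}{(R+\xi)^2(R-\eta)^2}=\frac{\psi^2}{4S^2}.
\]
We integrate the identity
\[
\phi\,\psi_{\xi\eta}-\psi\,\phi_{\xi\eta}=\ptl_\eta(\phi\,\psi_\xi)-\ptl_\xi(\psi\,\phi_\eta)
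\]
over the triangle with respect to $d\xi\,d\eta=2\,dt\,dS$. Since $\phi=O(S^{3/2})$ and $\ptl\phi=O(S^{1/2})$, every term is $O(S^{-1/2})$, so Fubini's theorem applies. The first term on the right contributes nothing, because $\phi\,\psi_\xi$ vanishes at $\eta=-R$ and at $\eta=\xi$. The second contributes $-\int_{-R}^R\phi_\eta|_{\xi=R}\,d\eta$, which is the value of $\phi$ at the vertex $(t,S)=(0,R)$. Hence
\[
|\phi(0,R)|=\frac12\Big|\iint\Big(\frac{\psi^2\phi}{S^2}-\psi\,\ptl_+\ptl_-\phi\Big)dS\,dt\Big|
\le\frac{1+K}2\iint\frac{\psi}{S^{1/2}}\,\frac{|\phi|}{S^{3/2}}\,dS\,dt .
\]
Finally $\psi\le4S/(R-|t|)$, so $\int_0^{R-|t|}\psi^2\,dS/S\le8$. The Cauchy--Schwarz inequality in $S$ finishes the proof.
\end{proof}

\subsection{Inhomogeneous Wave Equation with Data on the Axis}

For smooth $G$, let $IG$ be the solution of $\ptl_+\ptl_-(IG)=G$ with $IG=\ptl_RIG=0$ on $\Gamma$. Integration along null lines gives
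\begin{equation}\label{I}
\ptl_\pm IG(T,R)=\mp\int_0^RG\big(T\pm(R-S),S\big)\,dS,\qquad IG(T,R)=-\frac12\iint_{\Delta(T,R)}G .
\end{equation}

\begin{lemma}\label{sideways}
For every $L>0$,
\begin{gather}
\|R^{-1}\ptl IG\|_{L^2(D_L)}+\|R^{-2}IG\|_{L^2(D_L)}\lesssim\|G\|_{L^2(D_L)},\label{I2}\\
\sup_{D_L}|IG|\le\sup_{|T|\le L}\int_0^{L-|T|}|\ptl IG|\,dR\lesssim\|G\|_{L^1(D_L)}.\label{I1}
\end{gather}
\end{lemma}

\begin{proof}
For the first term in \eqref{I2}, use \eqref{I} and \eqref{hardy} on each null segment of $D_L$, and integrate over the segments. For the second, note that $R^{-2}|IG|\le R^{-1}\int_0^RS^{-1}|\ptl_RIG(T,S)|\,dS$ and use \eqref{hardy} at fixed $T$. The first inequality in \eqref{I1} holds because $IG=0$ on $\Gamma$. The second follows from \eqref{I}, because for fixed $T$ the maps $(R,S)\mapsto(T\pm(R-S),S)$ are injective and preserve area.
\end{proof}

\section{Scattering for Problems I and II}

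Fix a solution as in Theorem \ref{main}, with $\epsilon\le1$. We treat the two problems and the fully coupled system together.

\subsection{Reduction to One Space Dimension}

We first isolate the principal part $\mu$ of $Z$. In Problem II we set $\rho=\mu=0$, so that $Z=\mu$. In the other two cases, \eqref{eq:Z} and the identity $\ptl_+\ptl_-u=\ptl_Rv-RF$ give
\[
\ptl_+\ptl_-\Big(Z+\frac{u^2}4\Big)=\frac14\ptl_R(Rv^2)+\rho,\qquad
\rho:=-\frac{v^2}4-\frac{R^2vF}2-\frac{e^{2Z}f^2(u)}{2r^2}.
\]
Both $Z+u^2/4$ and $\ptl_RI(Rv^2)$ have zero Cauchy data on $\Gamma$, the latter because $Rv^2$ vanishes there. Therefore
\begin{equation}\label{Zsplit}
Z-\mu=\tfrac14\ptl_RI(Rv^2)-\tfrac14u^2,\qquad \mu:=I\rho .
\end{equation}
In all three cases, \eqref{axis} and \eqref{eq:r} give
\begin{equation}\label{rsplit}
r-R=I\big(e^{2Z}f^2(u)/r\big).
\end{equation}
Now define
\begin{gather*}
w=e^{s\ell}v,\qquad\phi=R^{3/2}w,\qquad p=\ptl_+\phi,\qquad q=\ptl_-\phi,\qquad z=\phi/R,\\
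\en=p^2+q^2+z^2,\qquad\kappa=e^{2\mu}-\tfrac14,\\
\omega=|\ptl(r-R)|+|r/R-1|+|Z-\mu|+u^2 .
\end{gather*}
The functions $\en$, $\omega$ and $\mu$ are continuous and vanish on $\Gamma$.

\begin{lemma}\label{reduce}
There is $c>0$, depending only on $f$, such that wherever $\omega+|\mu|\le c$ we have $\frac12\le\kappa\le1$ and
\begin{gather}
|\ell|+R|\ptl\ell|\lesssim\omega,\qquad z^2\simeq Rv^2,\qquad\en\simeq R^3|\ptl v|^2+Rv^2,\label{equiv}\\
|\rho|\lesssim z^2/R+\omega^2/R^2+z^2\en,\label{rho}\\
\ptl_+\ptl_-\phi+\kappa\,\phi/R^2=bz,\qquad\text{with }|b|\lesssim\omega/R.\label{model}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\ell$ follows from $\ell_T=r_T/r$ and $\ell_R=(r_R-r/R)/r$. It gives $\ptl_\pm\phi=e^{s\ell}R^{3/2}\ptl_\pm v+O(R^{1/2}|v|)$, and hence the rest of \eqref{equiv}. Also $|F|\lesssim\omega|\ptl v|/R+|v|/R^2$, so $|\rho|\lesssim z^2/R+(\omega/R)|z|\en^{1/2}$. This implies \eqref{rho}.

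Substituting $r=Re^\ell$ in \eqref{eq:r} gives
\[
\square\ell=\ptl_+\ell\,\ptl_-\ell+\ell_R/R-e^{2Z}f^2(u)/r^2.
\]
By the product rule,
\[
\square w=e^{s\ell}\big(\square v-s(\ptl_+v\,\ptl_-\ell+\ptl_-v\,\ptl_+\ell)\big)+\big(s\,\square\ell-s^2\ptl_+\ell\,\ptl_-\ell\big)w .
\]
The first order terms of \eqref{eq:v} cancel. Since $r_R/(rR)=R^{-2}+\ell_R/R$, we obtain $\square w=Ww/R^2$, where
\[
W=e^{2Z-2\ell}\big(1+u^2\zeta(u)-sf^2(u)\big)-1+(s-1)R\ell_R+s(1-s)R^2\ptl_+\ell\,\ptl_-\ell .
\]
Thus $W=e^{2\mu}-1+O(\omega)$. As $R^{3/2}\square w=-\ptl_+\ptl_-\phi-\frac34\phi/R^2$, equation \eqref{model} holds with $b=(e^{2\mu}-1-W)/R$.
\end{proof}

\subsection{Morawetz Estimates}

Multiply \eqref{model} by $2p$ and by $2q$, and use $\ptl_+z=(p-z)/R$ and $\ptl_-z=(q+z)/R$. This gives balance laws for the inward and outward energies:
\begin{subequations}\label{balance}
\begin{align}
\ptl_-(p^2)+\ptl_+(\kappa z^2)&=H_+:=-2\kappa z^2/R+2bzp+z^2\ptl_+\kappa,\label{in}\\
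\ptl_+(q^2)+\ptl_-(\kappa z^2)&=H_-:=2\kappa z^2/R+2bzq+z^2\ptl_-\kappa.\label{out}
\end{align}
\end{subequations}
Neither has any flux through $\Gamma$. Define
\[
X(L)=\sup_{|T|\le L}\int_0^{L-|T|}\en\,dR+\iint_{D_L}\frac{z^2}R,\qquad Y(L)=\sup_{D_L}\,(\omega+|\mu|).
\]

\begin{proposition}\label{apriori}
If $\epsilon$ is small enough, then $Y(L)\le c$ and $X(L)\lesssim E$ for all $L$. Moreover \eqref{bounds} holds, and $H_\pm$ are integrable on the half-plane.
\end{proposition}

\begin{proof}
Fix $L$ such that $Y=Y(L)\le c$ and $X=X(L)\le1$. In Steps 1--3 all suprema and integrals are restricted to $D_L$.

\emph{Step 1: the field.} Let $\gamma(t)=\big(\int_0^{L-|t|}z^2\,dS/S\big)^{1/2}$ for $|t|\le L$, and $\gamma(t)=0$ otherwise. Then $\int\gamma^2\le X$. By \eqref{model} we have $|\ptl_+\ptl_-\phi|\lesssim|\phi|/R^2$, so Lemma \ref{triangle} gives
\begin{equation}\label{pointwise}
|z(T,R)|\lesssim\frac1R\int_{T-R}^{T+R}\gamma(t)\,dt .
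\end{equation}
Along a null line, one endpoint of this integral stays fixed. Hence the Cauchy--Schwarz inequality, \eqref{hardy} and \eqref{HL} give, respectively,
\begin{equation}\label{three}
Rz^2\lesssim X,\qquad\int_0^Rz^2\big(T\pm(R-S),S\big)\,dS\lesssim X,\qquad\int\sup_Rz^2\,dT\lesssim X .
\end{equation}
The last bound implies
\begin{equation}\label{quartic}
\iint z^4\le\iint z^2\en\lesssim X^2 .
\end{equation}

\emph{Step 2: the metric.} The sources $Rv^2$ and $e^{2Z}f^2(u)/r$ in \eqref{Zsplit} and \eqref{rsplit} are $O(z^2)$, and $u^2\simeq Rz^2$. Also $|r/R-1|\le\sup|\ptl_R(r-R)|$. So \eqref{I} and \eqref{three} give $\sup\omega\lesssim X$, while \eqref{I2} gives
\begin{equation}\label{omega}
\iint\frac{\omega^2}{R^2}\lesssim\iint z^4\lesssim X^2 .
\end{equation}
It follows from \eqref{rho} that $\iint|\rho|\lesssim X$. By \eqref{I1},
\begin{equation}\label{kappa}
\sup|\mu|+\sup_T\int|\ptl\kappa|\,dR\lesssim X .
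\end{equation}
In particular $Y\lesssim X$.

\emph{Step 3: the energy.} By \eqref{three}--\eqref{kappa}, the last two terms in each of $H_\pm$ have $L^1$ norm at most a constant times
\begin{equation}\label{errors}
\iint\Big(\frac{\omega^2}{R^2}+z^2\en\Big)+\Big(\int\sup_Rz^2\,dT\Big)\sup_T\int|\ptl\kappa|\,dR\lesssim X^2 .
\end{equation}
Let $0\le T\le L$. Add twice \eqref{in} to \eqref{out} and integrate over $D_L\cap\{0\le t\le T\}$. The outgoing flux through the side $t+R=L$ is $\int(4\kappa z^2+2q^2)\,dt\ge0$. Therefore
\[
\int_0^{L-T}(2p^2+q^2+3\kappa z^2)(T,R)\,dR+\iint_{0\le t\le T}\frac{2\kappa z^2}R\lesssim\int_0^L\en(0,R)\,dR+X^2 .
\]
The initial term is $O(E)$, by \eqref{equiv} and Hardy's inequality on $\RR^4$. Negative times follow by the reflection $T\mapsto-T$, which preserves the equations. We have shown that, for some $C\ge1$ depending only on $f$,
\[
X\le C(E+X^2),\qquad Y\le CX .
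\]

\emph{Step 4: continuity.} The functions $X(L)$ and $Y(L)$ are continuous and vanish at $L=0$. As long as $X\le1/(2C)$ and $Y\le c$, the last display gives $X\le2CE$ and $Y\le2C^2E$. For small $\epsilon$ these bounds are strictly stronger, so they hold for all $L$.

Now let $L\to\infty$. The integrability of $H_\pm$ follows from \eqref{errors} and the bound on $X$. The first three terms of \eqref{bounds} are controlled by $X$, \eqref{equiv} and \eqref{three}. For the fourth, integrate in time the inequality
\[
\Big(\int_0^\infty v^8R^3\,dR\Big)^{1/4}\le\Big(\sup_RRv^2\Big)^{3/4}\Big(\int_0^\infty v^2\,dR\Big)^{1/4}\lesssim\sup_Rz^2+\int_0^\infty\frac{z^2}R\,dR .\qedhere
\]
\end{proof}

\subsection{Scattering for Small Data}

From now on \eqref{pointwise} is used on the whole half-plane, with $\gamma(t)=(\int_0^\infty z^2\,dS/S)^{1/2}\in L^2(\RR)$. We first show that at late times the energy is outgoing and lies near the light cone.

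\begin{lemma}\label{outgoing}
We have
\begin{gather}
\lim_{T\to\infty}\int_0^\infty(p^2+z^2)\,dR=0,\qquad
\lim_{L\to\infty}\ \sup_{T\ge L}\int_{|T-R|\ge L}q^2\,dR=0,\label{decay}\\
\lim_{T\to\infty}\|v[T]-w[T]\|_\HH=0.\label{vw}
\end{gather}
\end{lemma}

\begin{proof}
To integrate \eqref{balance} over an unbounded region, we intersect it with $D_{L'}$, discard the nonnegative flux through $t+R=L'$, and let $L'\to\infty$.

For $t\ge0$, the weight $\chi=\min(1,(t+R)/L)$ satisfies $\ptl_-\chi=0$ and $0\le\ptl_+\chi\le2\chi/R$. It equals $1$ when $t\ge L$. Multiplying \eqref{in} by $\chi$ and integrating, we get for $T\ge L$
\[
\int_0^\infty(p^2+\kappa z^2)(T,R)\,dR\le\int_0^\infty(\chi\en)(0,R)\,dR+\iint_{t\ge0}\chi\Big(|H_+|+\frac{2z^2}R\Big).
\]
The right side is independent of $T$. It tends to $0$ as $L\to\infty$, by dominated convergence. This proves the first limit.

Next integrate \eqref{out} over the two regions $\{0\le t\le T,\ \pm(t-R)\ge L\}$. The flux density $2\kappa z^2$ enters through $t-R=L$ and leaves through $t-R=-L$. Hence
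\[
\int_{|T-R|\ge L}q^2\,dR\le\int_L^\infty\en(0,R)\,dR+2\int_0^\infty z^2(L+S,S)\,dS+\iint_{|t-R|\ge L}|H_-| .
\]
By \eqref{pointwise} and \eqref{hardy}, the middle term is $O(\int_L^\infty\gamma^2)$. So all three terms tend to $0$ as $L\to\infty$.

Finally, \eqref{rsplit}, \eqref{I} and dominated convergence give
\[
\sup_T|\ell(T,R)|\lesssim\iint_{S\le R}\frac SR\cdot\frac{z^2(t,S)}S\,dS\,dt\to0\qquad\text{as }R\to\infty .
\]
By \eqref{equiv}, $\|v[T]-w[T]\|_\HH^2\lesssim\int_0^\infty(\ell^2\en+z^2)\,dR$. The function $\ell$ is bounded, and on each strip $|T-R|\le L$ it tends to $0$ uniformly as $T\to\infty$. Thus \eqref{vw} follows from \eqref{decay} and the energy bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds \eqref{bounds} are in Proposition \ref{apriori}. By \eqref{vw} and time reflection, it remains to show that $\mathcal S(-T)w[T]$ is Cauchy in $\HH$ as $T\to\infty$.

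Let $0<\delta<1$. By \eqref{decay} we can choose $L$, and then $T_0>L$, such that $L/(T_0-L)\le\delta^4$ and
\[
N(T)^2:=\int_0^\infty\Big(p^2+\frac32z^2\Big)dR+\int_{|T-R|\ge L}q^2\,dR\le\delta^2\qquad\text{for all }T\ge T_0 .
\]
Regard $Q_T(\eta)=q(T,T-\eta)$ as an element of $L^2(-L,L)$. For any radial $w\in\dot H^1(\RR^4)$, integration by parts gives $\int w_R^2R^3\,dR=\int(\phi_R^2+\frac34z^2)\,dR$. Therefore
\begin{equation}\label{norm}
\|w[T]\|_\HH^2=\pi^2\big(N(T)^2+\|Q_T\|^2\big).
\end{equation}
Let $\bar w$ be the free wave with $\bar w[T_0]=w[T_0]$, and define $\bar\phi$, $\bar q$, $\bar N$ and $\bar Q_T$ from it in the same way. The identity \eqref{norm} applies equally to $\bar w$ and to $w-\bar w$.

Both $w$ and $\bar w$ have bounded energy, so $|\phi|+|\bar\phi|\lesssim R^{1/2}$. By \eqref{model} and the free equation $\ptl_+\bar q=-\frac34\bar\phi/R^2$, it follows that $|\ptl_+q|+|\ptl_+\bar q|\lesssim R^{-3/2}$. Integrating along outgoing rays (for $\bar w$, after approximating by smooth data), we obtain
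\[
\|Q_T-Q_{T_0}\|+\|\bar Q_T-Q_{T_0}\|\lesssim\Big(\frac L{T_0-L}\Big)^{1/2}\le\delta^2\qquad\text{for }T\ge T_0 .
\]
Conservation of energy for $\bar w$ now gives
\[
\bar N(T)^2=N(T_0)^2+\|Q_{T_0}\|^2-\|\bar Q_T\|^2\lesssim\delta^2 .
\]
Consequently, for all $T\ge T_0$,
\begin{align*}
\big\|\mathcal S(-T)w[T]-\mathcal S(-T_0)w[T_0]\big\|_\HH&=\|w[T]-\bar w[T]\|_\HH\\
&\lesssim N(T)+\bar N(T)+\|Q_T-\bar Q_T\|\lesssim\delta .
\end{align*}
So $\mathcal S(-T)w[T]$ converges in $\HH$, and its limit is the initial data of $v_{+\infty}$.
\end{proof}

\end{document}
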